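# Closest pairs in a query translate or homothet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We store $n$ points in the plane so that the closest pair inside a query range can be reported quickly. For translates of any fixed convex body we obtain the optimal $O(n)$ space and $O(\log n)$ query time, with $O(n\log n)$ preprocessing. The previous bounds were $O(n\log n)$ space and $O(\log^2 n)$ query time; they required a smooth boundary and came without a preprocessing bound. For disks of arbitrary radius, and more generally for homothets of a semialgebraic convex body, we obtain $O(n\log n)$ space and $O(\log^2 n)$ query time. The previous query time for disks with near-linear space was $\tilde O(n^{2/3})$.

## 1. Introduction

In the *range closest-pair* (RCP) problem we preprocess a set $S$ of $n$ points in the plane. Given a range $Q$, we must report a Euclidean closest pair of $S\cap Q$.

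### Previous results

Xue, Li, Rahul and Janardan [1] studied translates of a fixed shape $\Gamma$. For polygons with holes they obtained $O(n)$ space and $O(\log n)$ query time. For smooth convex bodies they obtained $O(n\log n)$ space and $O(\log^2 n)$ query time. They left efficient preprocessing open. For halfplanes and quadrants, optimal structures can be built in $O(n\log^2 n)$ time [2].

Disks of arbitrary radius were posed as an open problem in [2]. Chan, Rahul and Xue [3] achieved $\tilde O(n)$ space with query time $\tilde O(n^{2/3})$ for disks and $\tilde O(n^{7/8})$ for triangles. For axis-parallel fat rectangles, Bae and Smid [4] achieved $O(n\log n)$ space and $O(\log n)$ query time. We know of no later improvement for translates, disks or triangles.

### New results

Call a compact set $\Gamma$ *tame* if, near each boundary point, it coincides with a rotated epigraph of a Lipschitz function $\mathbb R\to\mathbb R$ that is convex or concave.

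Polygons with holes are tame. So is every convex body. To see this at a boundary point, direct the $y$-axis towards an interior point, and extend a short piece of the lower boundary linearly in both directions.

**Theorem 1.** For translates of any fixed tame set, in particular of any convex body, there is an RCP structure with $O(n)$ space and $O(\log n)$ query time. It can be built in $O(n\log n)$ time.

A *homothet* of $\Gamma$ is a set $c+s\Gamma$ with $s>0$.

**Theorem 2.** For homothets of any fixed semialgebraic convex body, in particular for arbitrary disks, there is an RCP structure with $O(n\log n)$ space and $O(\log^2 n)$ query time.

**Corollary 3.** For convex polygons of arbitrary size and orientation, with $O(1)$ vertices and bounded ratio of diameter to inradius, there is an RCP structure with $O(n\log^3 n)$ space and $O(\log^4 n)$ query time.

Space and query bounds are worst case. They require neither general position nor bounded spread. Constants depend on the shape. For Theorem 2 and Corollary 3 we claim only polynomial expected preprocessing time, and we do not claim optimality.

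**Model.** We use the real RAM with operations on $O(\log n)$-bit integers and, for semialgebraic shapes, roots of constant-degree polynomials. Queries in Theorem 1 access $\Gamma$ only through membership tests.

The preprocessing bound in Theorem 1 additionally assumes two kinds of constant-time primitives:

- the usual quadtree operations (floor, and the smallest dyadic cell containing two points);
- computing the value $\tau(p,q)$ of Section 2.1, which amounts to passing a translate of a boundary arc through two points. This is available for every semialgebraic $\Gamma$.

**Ideas used from elsewhere.** Overlaying possible answers in order of length, localizing with a grid, and handling long answers by brute force come from [1,2]. The shifted grids are due to Chan [5]. Listing a few points of the range and finding their partners by a packing argument appears in [3]. The main new ingredients are Lemmas 5 and 6 for translates, and Lemmas 7, 8 and 10 for homothets.

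## 2. Translates

### 2.1 A local problem

Let $P$ be a set of $n$ points. Suppose each $p\in P$ has a continuous function $g_p:\mathbb R\to\mathbb R$, and that for some constant $L$:

- **(M)** if $p_x\le q_x$, then $g_q-g_p$ is nondecreasing;
- **(D)** $|g_q(t)-g_p(t)-(q_y-p_y)|\le L|q_x-p_x|$ for all $p,q,t$.

The ranges are the sets $Q=\{p: g_p(t)\ge h\}$.

Translates of the epigraph of an $L$-Lipschitz function $f$ have this form. Take $g_p(t)=p_y-f(p_x-t)$ if $f$ is convex, and $g_p(t)=p_y-f(p_x+t)$ if $f$ is concave.

**Proposition 4.** In $O(n\log n)$ time one can build an $O(n)$-space structure that finds a closest pair of any such range in $O(\log n)$ time. For any fixed constant $\kappa_0$, it can also list a range of at most $\kappa_0$ points in that time. Queries use only $t$ and membership tests.

Write $p<q$ for the lexicographic order on points. At *time* $t$, order $P$ by the values $g_p(t)$, breaking ties by $<$. Denote this total order by $\prec_t$, and say $q$ is *above* $p$ if $p\prec_t q$. Every range at time $t$ is upward closed in $\prec_t$.

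By (M), for $p<q$ there is $\tau(p,q)\in[-\infty,\infty]$ with
$$p\prec_t q\iff t\ge\tau(p,q).\tag{1}$$
So the times at which one given point is above another form a *ray*, where $\emptyset$ and $\mathbb R$ count as trivial rays. By (D), if $|p_y-q_y|>L|p_x-q_x|$, the point with larger $y$-coordinate is always above the other. Hence
$$\tau(p,q)\text{ finite}\ \Longrightarrow\ |pq|\le(L+1)|p_x-q_x|.\tag{2}$$

For $A\subseteq P$, the *envelope* $\operatorname{env}(A)$ is the list of points that are the top of $A$ at some time. By (1), they become the top in lexicographic order.

Given a list $p_1<\dots<p_m$, put $\tau_i=\tau(p_i,p_{i+1})$, $\tau_0=-\infty$ and $\tau_m=\infty$. Call $p_i$ *redundant* if $\tau_{i-1}\ge\tau_i$. A redundant point is never the top, so deleting it preserves the envelope. If no point is redundant, the $\tau_i$ increase. The list is then its own envelope, and at every time it first rises and then falls in $\prec_t$.

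### 2.2 A linear number of pairs

Scale so that $\operatorname{diam}P\le 1/(96(L+1))$. For $j\in\{0,1,2\}$, consider the grids of half-open squares of side $4^{-i}$, $i\ge0$, translated by $(j/3,j/3)$.

Fix a power $M$ of $4$ with $M\ge1000(L+1)^2$. A cell $\sigma$ of side $s$ has $M^2$ *subcells* of side $s/M$. An ordered pair $(\sigma_A,\sigma_B)$ of subcells is *admissible* if:

- **(A1)** their distance is at least $2(L+1)s/M$;
- **(A2)** for all $c\in\sigma_A$ and $d\in\sigma_B$, the closed disk of radius $(L+1)|cd|$ about $c$ lies in $\sigma$.

The distance in (A1) exceeds the diameter of a subcell.

*Every ordered pair $(a,b)$ of distinct points lies in an admissible pair of subcells.* Let $r=|ab|$, and choose $s=4^{-i}$ with $24(L+1)r\le s<96(L+1)r$. Since $4^i\equiv1\pmod 3$, the lines of the three grids of side $s$ interleave at spacing $s/3$. Each coordinate of $a$ is therefore closer than $s/6$ to the lines of at most one grid. So in some grid, $a$ is at distance at least $s/6$ from the boundary of its cell.

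Now $s/M<r/(10(L+1))$. Thus the subcells containing $a$ and $b$ are at least $0.7r$ apart, which gives (A1). The disks in (A2) lie within distance $2(L+1)r<s/6$ of $a$, which gives (A2).

Fixing $j$ and the residue of $i$ modulo $\log_4M$ gives a *hierarchy* of nested cells, in which the children of a cell are its subcells. A *class* consists of a hierarchy and an admissible ordered pair of subcell positions. There are $O(1)$ classes.

Fix a class and a cell $\sigma$ of its hierarchy for which $A=P\cap\sigma_A$ and $B=P\cap\sigma_B$ are nonempty. If the two subcells are in different columns, then $A<B$ or $B<A$ pointwise. If they are in the same column, then by (A1) and (D) one set is entirely above the other at all times. In either case $\operatorname{env}(A\cup B)$ consists of a block from $A$ and a block from $B$, one of which may be empty.

If the $B$-block is empty, generate nothing. Otherwise, let $b^*$ be its first point if $A<B$, and its last point in all other cases. Let $a^*$ be the point of the $A$-block adjacent to $b^*$, if that block is nonempty. Call the points of $\operatorname{env}(A)\setminus\operatorname{env}(A\cup B)$ *dropped*. Generate the star
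$$\bigl\{\{a,b^*\}: a=a^*\text{ or }a\text{ is dropped}\bigr\}.$$
Each endpoint of a generated pair lies on the envelope of its own subcell.

**Lemma 5.** Each class generates at most $2n$ pairs. Every closest pair of every range is generated by some class.

*Proof.* At most $n-1$ cells of a hierarchy have two or more nonempty subcells. A point dropped at $\sigma$ is not on the envelope of any set containing $P\cap\sigma$. It is therefore dropped at most once per class. This proves the count.

Let $\{a,b\}$ be a closest pair of a range $Q$ at time $t$, with $a\prec_t b$. Choose an admissible pair of subcells with $a\in A$ and $b\in B$. By (A1), $Q\cap A=\{a\}$ and $Q\cap B=\{b\}$. So $b$ and $a$ are the top two points of $A\cup B$ at time $t$. In particular, $b\in\operatorname{env}(A\cup B)$ and $a\in\operatorname{env}(A)$.

Suppose $A<B$. Then $b^*$ is the top of $A\cup B$ at some time $t'\le t$. By (1), it is still above $a$ at time $t$, so $b^*=b$. If $a$ were neither dropped nor equal to $a^*$, we would have $a<a^*$. Since $a^*$ is the top at some time before $t$, it too would be above $a$ at time $t$, a contradiction.

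The case $B<A$ is symmetric. In the remaining case $B$ is always above $A$. Then $B=\{b\}$ and $a$ is dropped. ∎

Let $\operatorname{low}_t(e)$ be the $\prec_t$-lower endpoint of a pair $e$, and put
$$V(e,e')=\{t:\operatorname{low}_t(e')\prec_t\operatorname{low}_t(e)\}.$$

**Lemma 6.** If $e\neq e'$ are generated by the same class and $|e'|\le|e|$, then $V(e,e')$ is an interval, possibly empty.

*Proof.* Write $e=\{a,b\}$ and $e'=\{c,d\}$. If the pairs share an endpoint, say $b=d$, then $V(e,e')=\{t:c\prec_t a\}\cap\{t:c\prec_t b\}$. This is an intersection of two rays.

Otherwise $V(e,e')=H_a\cap H_b$, where
$$H_p=\{t:c\prec_t p\}\cup\{t:d\prec_t p\}.$$
It suffices to show that $H_p$ is a ray for each $p\in e$. Suppose it is not. Then its two constituent rays are nontrivial, oppositely directed and disjoint. By (1), $p$ lies lexicographically between $c$ and $d$. By (2), it is within $(L+1)|cd|$ of both.

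Let $\sigma$ and $\sigma'$ be the cells generating $e$ and $e'$. By (A2), $p\in\sigma'$, so the cells are nested. They are distinct, because pairs in one star share an endpoint. If $\sigma\subsetneq\sigma'$, then (A1) gives $|e|<|e'|$, which is false.

Thus $\sigma'$ lies in the subcell of $\sigma$ containing $p$. Since $p$ is on the envelope of that subcell, it is above both $c$ and $d$ at some time. This contradicts the disjointness of the rays. ∎

### 2.3 Proof of Proposition 4

**Queries.** For each class, sort its pairs $e_1,\dots,e_m$ by length, and put $V_i=\bigcap_{j<i}V(e_i,e_j)$, with $V_1=\mathbb R$. Each $V_i$ is an interval by Lemma 6. Let $I(t)=\{i:t\in V_i\}$.

For a range $Q$ at time $t$, the least $i$ with $e_i\subseteq Q$ belongs to $I(t)$, because all earlier pairs have their lower endpoint outside $Q$. Moreover, $\operatorname{low}_t(e_i)$ increases along $I(t)$. Binary search in $I(t)$ with membership tests therefore finds this index.

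As $t$ grows, each index enters and leaves $I(t)$ at most once. A persistent search tree [6] stores all versions in $O(m)$ space, is built in $O(m\log m)$ time, and supports the search in $O(\log m)$ time. By Lemma 5, the shortest result over all classes is a closest pair.

For listing, store the first $\kappa_0$ layers obtained by repeatedly removing the envelope. Any remaining point always has at least $\kappa_0$ points above it, so it lies in no range of size at most $\kappa_0$. In each layer, locate the top at time $t$ and walk in both directions while the points are in $Q$.

**Computing the stars.** For each hierarchy, obtain the tree of branching cells from a compressed quadtree in $O(n\log n)$ time [7]. Compute the envelopes bottom-up as threaded balanced trees, merging the children of a cell one at a time.

To merge the envelopes of sets of sizes $n_1\le n_2$, first merge the sorted lists in $O(n_1\log(2n_2/n_1))$ time [8]. Then delete redundant points, examining only inserted points and points whose neighbours have changed.

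Charge each point of the smaller set $O(\log((n_1+n_2)/n_1))$. These charges telescope to $O(\log n)$ per point. Each point is deleted at most once, at cost $O(\log n)$. The total is $O(n\log n)$.

Compute the stars at $\sigma$ just before merging its children. For subcells in different columns, move two pointers outward from the junction of $\operatorname{env}(A)$ and $\operatorname{env}(B)$, skipping redundant points without altering the lists. For subcells in the same column, the joint envelope is that of the upper subcell. The time is $O(1)$ plus the number of points that leave the envelope. These points never return, so the total is $O(n)$ per class.

**Computing the intervals.** Process $e_1,e_2,\dots$ in order. Maintain, in a balanced tree, a partition of $\mathbb R$ into intervals. Each piece is labelled by a processed pair whose lower endpoint is highest throughout that piece.

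On a piece $J$ labelled $e_j$ we have $V_i\cap J=V(e_i,e_j)\cap J$, which is computable in constant time. If this is empty, the interval $V(e_i,e_j)\supseteq V_i$ is empty or lies on one side of $J$. Binary search therefore finds a piece meeting $V_i$ or shows that $V_i=\emptyset$.

Walk from that piece to the ends of $V_i$, and replace the covered part by one piece labelled $e_i$. Each step creates $O(1)$ pieces, and all but two of the pieces met by $V_i$ are deleted. The total time is $O(m\log m)$. ∎

### 2.4 Proof of Theorem 1

Cover the closed $1$-neighbourhood of $\Gamma$ by finitely many open disks. Choose them so that each is contained in $\Gamma$, is disjoint from $\Gamma$, or is a *chart*, in which $\Gamma$ agrees with an epigraph as in the definition of tameness. By Lebesgue's number lemma, there is $w\in(0,1/3)$ such that every set of diameter at most $3w$ meeting $\Gamma$ lies in one of these disks.

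Lay a grid of side $w$, and call each $2\times2$ block of cells a *window*. Every point lies in four windows, and every pair of length at most $w$ lies in some window. For each nonempty window, store its closest pair. For each chart, also store the structure of Proposition 4 on the window's points, in that chart's rotated coordinates. This takes $O(n)$ space and $O(n\log n)$ time.

Given $Q=\Gamma+q$, find by binary search the $O(1)$ nonempty windows meeting its bounding box. For each such window $W$, look for a covering disk containing $W-q$. If there is none, $W$ misses $Q$. Otherwise the disk shows that $Q\cap W$ is empty, is all of $W$, or agrees with a known translate of a chart's epigraph. We thus obtain a closest pair of $S\cap Q\cap W$ in $O(\log n)$ time.

If the best pair found has length at most $w$, it is the answer. Otherwise the points of $S\cap Q$ are pairwise more than $w$ apart, so there are at most a constant $\kappa_0$ of them. List them window by window and use brute force. ∎

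The same bounds follow for quadrants, using $f(x)=|x|$. They also follow for halfplanes, using four orientations and $g_p(t)=p_y+tp_x$ with $t$ clamped to $[-1,1]$.

## 3. Homothets

For disks one cannot afford to store all possible answers, as the following example shows (compare the lower bound for local spanners in [9]). Take circles tangent to the $x$-axis from above at the origin, with radii $\rho_1>\dots>\rho_m>3^m$. Put $a_j$ on the $j$th circle, at distance $3^j$ from the origin. Put $b_1,\dots,b_m$ on the axis, sufficiently close to the origin. A disk of radius slightly above $\rho_j$, tangent to the axis at $b_i$, contains exactly $b_i,a_j,\dots,a_m$. Its closest pair is $\{b_i,a_j\}$, so there are $m^2$ different answers.

We instead search a tree whose nodes delete points so as to destroy short pairs. A query either contains few of the deleted points, and we list them, or it certainly contains a short pair.

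### 3.1 Known tools

- **(T1)** The pairs of an $m$-point planar set can be partitioned into $O(m)$ products $A\times B$ with $\operatorname{diam}A,\operatorname{diam}B\le\operatorname{dist}(A,B)$ [10].
- **(T2)** Homothets of a convex body in general position are pseudo-disks. Hence the boundary of the union of $N$ of them contains $O(N)$ crossings of their boundaries [11].
- **(T3)** There are $O(1)$ linear orders on $S$ such that, for any $a,b\in S$, in one of the orders every point between $a$ and $b$ is within $|ab|/8$ of $a$ or of $b$ [12].
- **(T4)** Vertical ray shooting among disjoint horizontal segments with integer coordinates at most $n^{O(1)}$ takes linear space and $O(\log\log n)$ query time [13].
- **(T5)** Fix a semialgebraic convex body and $\kappa=O(\log n)$. Any $P\subseteq S$ can be stored in $O(|P|)$ space so that, for a homothet $R$, we can in $O(\log n)$ time list $P\cap R$ if it has at most $\kappa$ points, and report *overflow* otherwise.

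Statement (T5) follows from Liu's linear-size shallow cuttings [14]. These apply to distance functions of constant description complexity whose lower envelopes have linear size, as is the case for convex distance functions [15]. For $k=\Theta(\log n)$ with $k>\kappa$, they give a planar subdivision into $O(1+|P|/k)$ cells of constant complexity. Each cell has a list of $O(k)$ sites that includes $k$ nearest sites to each of its points, with ties broken by symbolic perturbation. Locate the centre of $R$ and scan the list.

### 3.2 Buckets

Normalize $\Gamma$ so that it contains the unit disk about the origin and lies in the concentric disk of radius $\rho$. In a rotated coordinate frame, define
$$R_0=\Gamma\cap\{|x|\le\tfrac14,\ y\le\tfrac14\}.$$
The *bucket* of $Q=c+s\Gamma$ is $R=c+sR_0$. It has a horizontal *lid*, two vertical sides, and a *floor* on $\partial Q$.

The lower boundary of $\Gamma$ over $[-1,1]$ is a convex function $f$ with values in $[-\rho,0]$. It is therefore $L$-Lipschitz on $[-\frac12,\frac12]$, with $L=2\rho$. Also,
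$$\{(x,y):|x|\le\tfrac12,\ f(x)\le y\le\tfrac12\}\subseteq\Gamma.\tag{3}$$

Choose $O(\rho)$ equally spaced frames so that every point of $\Gamma$ satisfies $|x|\le\frac18$ and $y\le0$ in one of them. Then $Q$ is the union of its buckets, and any two points of $Q$ at distance at most $s/8$ share a bucket.

A query begins by applying (T5) to $S$ and each bucket, with a large constant $\kappa$. If nothing overflows, we finish by brute force. Otherwise, by packing, the closest pair has length at most $s/8$ and lies in a bucket.

So we may **fix one frame** and solve the following problem: return only pairs inside $Q$, and return a closest pair whenever a designated closest pair $e^*$ lies in the bucket $R$.

### 3.3 Crowding and thinning

Rank all pairs of $S$ by nondecreasing length, breaking ties arbitrarily. Let $e^*$ be the first pair in $Q$. Let $G_k$ be the graph formed by the first $k$ pairs.

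Call $Q$ *$k$-safe* if it contains no edge of $G_k$. For $U\subseteq S$, let $\operatorname{cr}_k(U)$ be the set of non-isolated vertices of the induced graph $G_k[U]$. We call them *crowded*.

**Lemma 7 (crowding).** There is a constant $C_1$ with the following property. If $Q_1,\dots,Q_N$ are $k$-safe, with buckets $R_i$, and $Z=S\cap\bigcup_iR_i$, then $|\operatorname{cr}_k(Z)|\le C_1N$.

*Proof.* Let $r$ be the length of the $k$th pair, and let $s_i$ be the scale of $Q_i$. Edges of $G_k$ have length at most $r$. Within each $S\cap Q_i$, points are at least $r$ apart.

Call $Q_i$ *large* if $s_i>8(L+1)r$. The other ranges contain $O(N)$ points in total. Let $Z'$ be the set of points in the buckets of large ranges. Points isolated in $G_k[Z']$ are at least $r$ apart, so only $O(1)$ of them are adjacent to any one point of $Z\setminus Z'$. Hence $|\operatorname{cr}_k(Z)|\le|\operatorname{cr}_k(Z')|+O(N)$. We may therefore assume that all ranges are large.

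Enlarge each range slightly and perturb it, preserving $S\cap Q_i$ and $S\cap R_i$. We may then assume that the buckets are in general position, and that no point of $S$ lies on a line supporting a vertical side. Let $f_i$ be the lower boundary function of $Q_i$.

We make two observations.

**(a)** *A crowded point is farther than $(L+1)r$ from every lid.* The lid of $R_i$ is within $s_i/2$ of the centre of $Q_i$. If (a) failed, the point and its neighbour would both be within $s_i$ of that centre. Both would lie in $Q_i$, contradicting safety.

**(b)** *If $p\in R_i$ and $pq$ is an edge of $G_k$, then*
$$0\le p_y-f_i(p_x)\le(L+1)r,\qquad 0<f_i(q_x)-q_y\le(L+1)r.$$
Indeed, $q\notin Q_i$ and $|pq|\le r<s_i/4$, so (3) forces $q_y<f_i(q_x)$. Both differences are thus nonnegative. Their sum is at most $(L+1)r$ by the Lipschitz bound.

Call a floor point *exposed* if it lies in the interior of no bucket. By (T2), the floors have $O(N)$ maximal exposed arcs in total.

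Let $p$ be crowded, with neighbour $q\in Z$. Among the buckets containing $p$, choose $R_i$ minimizing $f_i(p_x)$. We claim that $z=(p_x,f_i(p_x))$ is exposed. Suppose $z$ is interior to $R_j$. Then $p\notin R_j$ by the choice of $i$, so the vertical segment $zp$ meets the lid of $R_j$. By (b), this contradicts (a).

Next, $q$ lies in some bucket $R_j$. By (b), the point $z'=(q_x,f_i(q_x))$ is strictly above $q$, at distance at most $(L+1)r$. By (a) applied to $q$, it is strictly below the lid of $R_j$. Thus $z'$ is interior to $R_j$.

The exposed arc of the floor of $R_i$ through $z$ therefore has an endpoint with abscissa between $p_x$ and $q_x$. This endpoint is within $2(L+1)r$ of $p$. Charge $p$ to it. An endpoint of an arc of $R_i$ is charged only by nearby points of $S\cap Q_i$, hence $O(1)$ times. ∎

**Lemma 8 (thinning).** Let $K=\lceil2C_1\rceil$. For every $A\subseteq S$, every $k$ and every integer $j\ge1$, there is $D\subseteq A$ such that:

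1. the bucket of every $k$-safe range contains at most $Kj$ points of $D$;
2. $|\operatorname{cr}_k(A\setminus D)|\le2^{-j}|A|$.

*Proof.* For $j=1$, start with $D=A$. While some $k$-safe range has at least $K$ points of $D$ in its bucket, select it and remove those points from $D$. At most $|A|/K$ ranges are selected, and their buckets cover $A\setminus D$. Lemma 7 gives $|\operatorname{cr}_k(A\setminus D)|\le|A|/2$.

For larger $j$, repeat on the crowded points that remain, which include both endpoints of every remaining edge. Take the union of the $j$ resulting sets $D$. ∎

### 3.4 A search tree

The *level* of a pair $e$ is $\ell=\lfloor\log_2|e|\rfloor$. Its *type* consists of $\ell$ and the two cells containing its endpoints in the grid of side $2^{\ell-1}$. These cells have diameter less than $2^\ell$. Let $\mu(H)$ be the number of types among the edges of a graph $H$.

**Lemma 9.** There is a constant $C_2$ such that, for all $U$ and $k$,
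$$\tfrac12|\operatorname{cr}_k(U)|\le\mu(G_k[U])\le C_2|\operatorname{cr}_k(U)|.$$

*Proof.* Charge each crowded point to the type of its shortest edge. It is the only point of $U$ in its cell of that type. So each type is charged at most twice.

For the upper bound, apply (T1) to $\operatorname{cr}_k(U)$. Lengths within one product differ by a factor of at most $3$. Each product therefore involves $O(1)$ levels, and $O(1)$ cells at each of them. ∎

Given ranks $0=k_0<k_1<\dots<k_h$, *block* $i$ consists of the pairs with ranks in $(k_{i-1},k_i]$.

**Lemma 10.** Let $U_0\subseteq S$ and $\mu_0=\mu(G_{k_h}[U_0])$. Suppose edges of $G_{k_h}[U_0]$ of equal type lie in the same block. Then there is a binary tree with $O(1+\mu_0)$ nodes, using $O(1+\mu_0\log n)$ space. Each leaf $\lambda$ has an implicitly defined set $U_\lambda\subseteq U_0$ and an index $\beta_\lambda\in\{1,\dots,h+1\}$, and the following hold.

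1. $U_\lambda$ spans no pair from a block before $\beta_\lambda$.
2. The sum of $\mu(G_{k_{\beta_\lambda}}[U_\lambda])$ over leaves with $\beta_\lambda\le h$ is $O(\mu_0)$.
3. A query $Q$ with bucket $R$ reaches a leaf $\lambda$ in $O(\log^2n)$ time. It lists $R\cap(U_0\setminus U_\lambda)$, which has $O(\log n\log\log n)$ points.
4. If the leaf reached has $\beta_\lambda\le h$, then $Q$ contains a pair of $S$ of rank at most $k_{\beta_\lambda}$.

*Proof.* Put $\eta=1/(4\lceil\log_2n\rceil)$ and $j=\lceil\log_2(2C_2/\eta)\rceil=O(\log\log n)$.

**Construction.** A node $v$ has a label $(U,\beta)$, a graph $H_v=G_{k_{\beta-1}}[U]$, and weight $\mu_v=\mu(H_v)$. The root has label $(U_0,h+1)$. A node of weight zero is a leaf, which gives property 1.

Otherwise choose a median block $m<\beta$ for the types of $H_v$. Let $\mu_v^-$, $\mu_v^=$ and $\mu_v^+$ count the types before, in and after that block. Thus $\mu_v^-,\mu_v^+\le\mu_v/2$ and $\mu_v^=\ge1$.

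Let $A=\operatorname{cr}_{k_m}(U)$. By Lemma 9, $|A|\le2\mu_v$. Apply Lemma 8 to $A$, $k_m$ and $j$, obtaining $D_v$. Store $D_v$ using (T5) with $\kappa=Kj$. The left child is $(U,m)$ and the right child is $(U\setminus D_v,\beta)$. The sets $U$ are not stored.

**Size.** The left child has weight $\mu_v^-$. By Lemmas 8 and 9, the right child has weight at most
$$\mu_v^++C_22^{-j}|A|\le\mu_v^++\eta\mu_v.$$
Each child thus has weight at most $\frac34\mu_v$, so the depth is $O(\log n)$.

Let $T_d$ be the total weight at depth $d$. Summing over the internal nodes at that depth gives
$$T_{d+1}+\sum_{v\text{ at depth }d}\mu_v^=\le(1+\eta)T_d.$$
Since $\eta=O(1/\log n)$, every $T_d$ is $O(\mu_0)$. Consequently
$$\sum_v|D_v|\le2\sum_dT_d=O(\mu_0\log n),\qquad \sum_v\mu_v^=\le T_0+\eta\sum_dT_d=O(\mu_0).\tag{4}$$
As $\mu_v^=\ge1$, this bounds both the space and the number of nodes.

A leaf with $\beta_\lambda\le h$ is reached from some node $v$ by one left step followed only by right steps. Different leaves give different nodes $v$. The index $\beta_\lambda$ is the median block at $v$, and $U_\lambda$ is a subset of the set at $v$. By property 1, the leaf's term in property 2 is at most $\mu_v^=$. Property 2 now follows from (4).

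**Query.** At node $v$, query $D_v$ with $R$. On overflow, go left; by Lemma 8, $Q$ is not $k_m$-safe. Otherwise record the at most $Kj$ points of $R\cap D_v$ and go right. Each step takes $O(\log n)$ time. This gives property 3, and the last left step gives property 4. ∎

### 3.5 Proof of Theorem 2

**The structure.** Build a *primary* tree from Lemma 10, with $U_0=S$ and one block for each level that occurs. By Lemma 9, $\mu_0=O(n)$.

Consider a primary leaf $(U,\beta)$. If $\beta=h+1$, then $|U|\le1$. Otherwise let $\ell$ be the level of block $\beta$. By property 1, the points of $U$ are at least $2^\ell$ apart. So all edges of $G_{k_\beta}[U]$ have level $\ell$, and distinct edges have distinct types.

We may therefore build a *secondary* tree on $U$ in which each rank $1,\dots,k_\beta$ is its own block. A secondary leaf with index $\beta'\le k_\beta$ stores the pair of rank $\beta'$. By property 2, all secondary trees together use $O(n\log n)$ space.

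We also need predecessors and successors within the set $U_\lambda$ of any primary leaf, in each order of (T3). Number the primary leaves from left to right. A point $p$ is absent from $U_\lambda$ exactly when $\lambda$ lies in the right subtree of a node $v$ with $p\in D_v$. So the leaves at which $p$ is present form at most $1+|\{v:p\in D_v\}|$ intervals.

For each order, draw these intervals as horizontal segments whose height is the position of $p$ in the order. By (4), there are $O(n\log n)$ segments. By (T4), the predecessor or successor in $U_\lambda$ of any point of $S$ can be found in $O(\log\log n)$ time.

**The query.** Search the primary tree, reaching $(U,\beta)$ and listing $X=R\cap(S\setminus U)$. If $\beta\le h$, search its secondary tree, reaching $(U',\beta')$ and listing $X'=R\cap(U\setminus U')$. Otherwise put $U'=U$ and $X'=\emptyset$.

Form the following candidates:

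- a closest pair of $X$;
- the pair stored at the secondary leaf, if any;
- each $x\in X\cup X'$ paired with its three nearest predecessors and three nearest successors in $U$, in each order of (T3).

Return the shortest candidate contained in $Q$. The two searches take $O(\log^2n)$ time. The remaining work takes $O(\log n(\log\log n)^2)$ time.

**Correctness.** Suppose $e^*=\{a,b\}\subseteq R$. There are three cases.

*Neither endpoint is in $U$.* Then both are in $X\subseteq Q$, so the first candidate is a closest pair.

*Both endpoints are in $U'$.* Then $\beta\le h$, and property 4 of the primary tree gives $\operatorname{rank}(e^*)\le k_\beta$. Property 1 of the secondary tree gives $\beta'\le\operatorname{rank}(e^*)$. Its property 4 gives the reverse inequality. So the stored pair is $e^*$.

*Otherwise,* we can name the endpoints so that $b\in U$ and $a\notin U'$. Then $a\in X\cup X'$. If $|U|=1$, the pair is plainly a candidate. If not, then $\beta\le h$, and property 4 gives $|ab|<2^{\ell+1}$. The points of $U$ are at least $2^\ell$ apart, so each of the disks of radius $|ab|/8$ about $a$ and $b$ contains at most one of them. In the order supplied by (T3), at most two points of $U$ therefore lie between $a$ and $b$. Hence $e^*$ is a candidate.

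Taking the best answer over the $O(1)$ frames proves the space and query bounds.

For preprocessing, Lemma 8 needs only the distinct pairs $(S\cap Q,S\cap R)$. These are determined by the signs of $O(n)$ constant-degree polynomials in the three parameters of $Q$, so they can be enumerated in polynomial time. All other steps take polynomial expected time. ∎

### 3.6 Proof of Corollary 3

Let $\rho$ bound the ratio of diameter to inradius. For a query polygon, let $c$ and $s$ be the centre and radius of a largest inscribed disk, and define its buckets as in Section 3.2. The proof above uses the fact that the ranges are homothets of one body only through (T2) and (T5). We replace both.

The buckets are fat convex polygons of constant complexity. The union of $N\le n$ such polygons has complexity $N2^{O(\log^*n)}$ [16]. Lemma 8 selects at most $n$ ranges, so it holds with $K=2^{O(\log^*n)}$. Hence $\kappa=Kj=O(\log n)$, and each search lists $O(\log^2n)$ points.

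For reporting, cut a bucket by vertical lines into $O(1)$ pieces. Each is the intersection of a halfplane with a box parallel to the frame's axes. Use a two-dimensional range tree whose canonical subsets carry linear-space halfplane reporting structures with logarithmic search time [17], and stop after $\kappa+1$ points. On $m$ points this takes $O(m\log^2n)$ space and $O(\log^3n)$ query time.

By (4), the total space is $O(n\log^3n)$. A query visits $O(\log n)$ nodes and so takes $O(\log^4n)$ time. ∎
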